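# Actual powers of coalitions: a representation trichotomy and a complete calculus for Socially Friendly Coalition Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** An actual power of a coalition is the exact set of outcomes left open by one of its joint actions. We study which systems of actual powers come from games, for every family $F$ of coalitions. If $F$ is laminar, three elementary conditions characterize them. If $F$ is totally balanced but not laminar, a gluing condition characterizes them, and the problem is decidable and NP-hard. For every other $F$, no decidable characterization exists, with or without a restriction to finite action sets. The last case includes the family of all coalitions of three or more agents. We also give a complete calculus for Socially Friendly Coalition Logic with any number of agents. The fragments of this logic, and of group STIT logic, are decidable exactly when their coalition family is totally balanced.

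## 1. Introduction

### The problem

Let $N$ be a finite set of $n\ge1$ agents. A *game form* $G$ consists of nonempty action sets $A_a$ for $a\in N$ and a map $f:\prod_a A_a\to O$. For a coalition $C\subseteq N$ and an action profile $\sigma$, put
$$f_C(\sigma)=\{f(\tau):\tau|_C=\sigma|_C\},\qquad P_C(G)=\{f_C(\sigma):\sigma\in\textstyle\prod_aA_a\}.$$
The members of $P_C(G)$ are the *actual powers* of $C$. In a *multivalued* game form, $f(\sigma)$ is a nonempty subset of $O$, and $f_C(\sigma)$ is the corresponding union.

Fix a family $F$ of coalitions. We always assume $\emptyset,N\in F$; in a game form their powers are determined by those of any other coalition. An *$F$-structure* $\mathcal N$ on $O$ assigns to each $C\in F$ a nonempty family $\mathcal N_C$ of nonempty subsets of $O$. It is *represented* by $G$ if $P_C(G)=\mathcal N_C$ for all $C\in F$.

Among structures with $O$ finite, given by explicit lists, let
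$$\mathrm{FRep}_F\subseteq\mathrm{Rep}_F\subseteq\mathrm{MRep}_F$$
consist of those represented by game forms with finite action sets, by arbitrary game forms, and by multivalued game forms, respectively.

### Previous results

The upward closures of actual powers were characterized by Pauly [15], with a correction by Goranko, Jamroga and Turrini [9]. For actual powers themselves, the following was known.

- Van Benthem, Bezhanishvili and Enqvist [1] treated two individual players.
- Chen, Ju and Ågotnes [5] treated all coalitions of two agents.
- Ciardelli [7] treated any number of individual agents, leaving coalitions open.
- Chen, Ju and Ågotnes [6] treated all coalitions of any number of agents when actions need not be independently combinable, using *coherent profile covers*. For independent agents, as in game forms, their criterion quantifies over an unbounded auxiliary set of abstract action profiles.

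The paper [6] closes by asking for (i) an intrinsic characterization under independence, (ii) a characterization for finitely many states and actions, and (iii) a formulation of coherent coverability in terms of powers alone.

The logic of actual powers is Goranko and Enqvist's Socially Friendly Coalition Logic, SFCL [8]. That paper announced completeness and decidability. However, [6] reports completeness as established for two agents and open in general. Ciardelli [7] axiomatized, and proved decidable, a logic equivalent to the individual-agent fragment.

Group STIT logic is undecidable for $n\ge3$ (Herzig and Schwarzentruber [11]). It is decidable for certain restricted coalition families (Schwarzentruber [16]). A related result of Hirsch, Hodkinson and Kurucz [12] is that finite frames for three-dimensional product modal logics cannot be recognized algorithmically.

### New results

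The family $F$ is *laminar* if any two members are nested or disjoint. A *cycle* in $F$ consists of $m\ge3$ distinct agents $a_1,\dots,a_m$ and coalitions $C_1,\dots,C_m\in F$ with
$$C_i\cap\{a_1,\dots,a_m\}=\{a_i,a_{i+1}\}\qquad(\text{indices mod }m).$$
The family is *totally balanced*, or β-acyclic, if it has no cycle. Laminar families are totally balanced. So is the family of all intervals in a linear order on $N$.

**Theorem A.**

1. If $F$ is laminar, representability is characterized by conditions (L1)–(L3) below. Moreover $\mathrm{Rep}_F=\mathrm{FRep}_F$, and this set is decidable in polynomial time.
2. If $F$ is totally balanced but not laminar, representability is characterized by conditions (R1)–(R4) below. Moreover $\mathrm{Rep}_F=\mathrm{FRep}_F$, and this set is decidable and NP-hard.
3. If $F$ is not totally balanced, no decidable set lies between $\mathrm{FRep}_F$ and $\mathrm{MRep}_F$. Moreover $\mathrm{Rep}_F\ne\mathrm{FRep}_F$.

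The two characterizations also hold for infinite outcome sets.

**Theorem B.** For every $N$, the calculus of Section 6 is sound and complete for SFCL. It has finitely many axiom schemes and one rule involving fresh variables. For $n\ge3$, this rule cannot be replaced by finitely many axiom schemes.

**Theorem C.** The following are equivalent:

1. $F$ is totally balanced.
2. SFCL restricted to coalitions in $F$ is decidable.
3. Every satisfiable formula of that fragment has a model with finitely many states and actions.
4. Atemporal group STIT restricted to coalitions in $F$ is decidable.

In particular, SFCL is undecidable for three or more agents. Corollary 6 and Section 8 answer questions (i)–(iii).

### Results used

Theorems A–C rely on two classical results.

**Nest points** (Brouwer and Kolen [4]). A totally balanced family on a nonempty finite set has an element $v$ such that the members containing $v$ form a chain.

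**Domino inseparability** (Gurevich and Koryakov [10]; see [3, §3.1]). A domino system is a finite nonempty set $T$ with relations $H,V\subseteq T^2$. A tiling $\theta$ must satisfy $(\theta(i,j),\theta(i+1,j))\in H$ and $(\theta(i,j),\theta(i,j+1))\in V$. No decidable set of domino systems contains all those that tile some torus $\mathbb Z_q^2$ and excludes all those that do not tile $\mathbb N^2$.

## 2. Building games by gluing

Let $\bar F$ be the closure of $F$ under intersections. A *system* for $\mathcal N$ consists of a nonempty set $\Omega$, a map $o:\Omega\to O$, and equivalence relations $\equiv_C$ on $\Omega$ for $C\in\bar F$, such that:

- $\equiv_\emptyset$ is universal, $\equiv_N$ is equality, and $\equiv_D$ refines $\equiv_C$ when $C\subseteq D$;
- for $C\in F$, the family $\mathcal N_C$ consists exactly of the $o$-images of the $\equiv_C$-classes.

The system *glues* if the following holds. Whenever $C_1,\dots,C_k\in\bar F$ and $\gamma_1,\dots,\gamma_k\in\Omega$ satisfy $\gamma_i\equiv_{C_i\cap C_j}\gamma_j$ for all $i,j$, some $\gamma\in\Omega$ satisfies $\gamma\equiv_{C_i}\gamma_i$ for all $i$.

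**Lemma 1.** For any $F$, a structure with a gluing system $\Omega$ is represented by a game form with at most $|\Omega|^{|\bar F|}$ actions per agent.

The proof extends the group-valued voting device of [7] by holding a separate vote in each coalition.

*Proof.* Give $\Omega$ an abelian group structure, using choice if it is infinite. An action of $a$ is a map $\sigma_a:\{C\in\bar F:a\in C\}\to\Omega$. Write
$$\sigma^+_C=\sum_{a\in C}\sigma_a(C).$$

By induction on $|C|$ we define $w_C(\sigma)\in\Omega$ for $C\in\bar F$, depending only on $\sigma|_C$, such that
$$w_C(\sigma)\equiv_D w_D(\sigma)\quad\text{for all }D\in\bar F\text{ with }D\subsetneq C.\tag{1}$$
For $D,E\subsetneq C$, induction gives $w_D\equiv_{D\cap E}w_{D\cap E}\equiv_{D\cap E}w_E$. So (1) has a solution, by gluing. Take $w_C(\sigma)=\sigma_C^+$ if this is a solution. Otherwise take a solution chosen as a function of $C$ and $(w_D(\sigma))_{D\subsetneq C}$. Put $f=o\circ w_N$.

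We claim that $\{w_N(\tau):\tau|_C=\sigma|_C\}$ is the $\equiv_C$-class of $w_N(\sigma)$. This is trivial for $C=N$, so let $C\neq N$. If $\tau|_C=\sigma|_C$, then
$$w_N(\tau)\equiv_Cw_C(\tau)=w_C(\sigma)\equiv_Cw_N(\sigma).$$

Conversely, let $\delta\equiv_Cw_N(\sigma)$. For each $E\in\bar F$ with $E\not\subseteq C$, alter the $E$-coordinate of one agent in $E\setminus C$ so that the sum for $E$ becomes $\delta$. Call the resulting profile $\tau$. Then $\tau|_C=\sigma|_C$, and for $D\subseteq C$ we have $w_D(\tau)=w_D(\sigma)\equiv_D\delta$. By induction on $|E|$, for each $E\not\subseteq C$ the sum $\tau_E^+=\delta$ solves (1), so $w_E(\tau)=\delta$. In particular $w_N(\tau)=\delta$, proving the claim.

The case $C=\emptyset$ shows that $w_N$ is onto. Hence the powers of $C$ are exactly the images of the $\equiv_C$-classes. ∎

## 3. Two representation theorems

### Laminar families

**Theorem 2.** For laminar $F$, an $F$-structure is representable if and only if the following hold.

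- **(L1)** For some $U$, $\mathcal N_\emptyset=\{U\}$ and $\mathcal N_N=\{\{u\}:u\in U\}$.
- **(L2)** For $C\subseteq D$ in $F$, each member of $\mathcal N_D$ is contained in a member of $\mathcal N_C$, and each member of $\mathcal N_C$ is a union of members of $\mathcal N_D$.
- **(L3)** If $C_1,\dots,C_k\in F$ are distinct, pairwise disjoint subsets of $D\in F$, and $X_i\in\mathcal N_{C_i}$, then some member of $\mathcal N_D$ is contained in $\bigcap_iX_i$.

*Proof.* Necessity follows by restricting, extending and combining joint actions.

For sufficiency, note that $\bar F=F$. Following [6], a *power profile* is a tuple $\gamma=(\gamma_C)_{C\in F}$ with $\gamma_C\in\mathcal N_C$ and with $\gamma_D\subseteq\gamma_C$ whenever $C\subseteq D$. Let $\Omega$ be the set of all power profiles. Write $\gamma_N=\{o(\gamma)\}$. Put $\gamma\equiv_C\delta$ if $\gamma_D=\delta_D$ for all $D\subseteq C$ in $F$.

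The nonempty members of $F$ form a tree with root $N$. Take $C\ne\emptyset$ and $u\in X\in\mathcal N_C$. By the second half of (L2), choose decreasing powers containing $u$ along the path from $C$ to $N$, starting with $X$. By the first half, fill in the other nodes from parents to children. Assign $U$ to $\emptyset$. This gives a profile $\delta$ with $\delta_C=X$ and $o(\delta)=u$.

If $\gamma$ is any profile with $\gamma_C=X$, overwriting $\delta$ by $\gamma$ on the subsets of $C$ preserves all parent–child inclusions. Hence the $\equiv_C$-class of $\gamma$ has image exactly $\gamma_C$. The case $C=N$ gives $o[\Omega]=U$, which handles the empty coalition. Thus $\Omega$ is a system for $\mathcal N$.

For gluing, compatible profiles $\gamma_i$ define a partial profile on the downward closed family $\{D\in F:D\subseteq C_i\text{ for some }i\}$. Take a minimal coalition $D$ not yet assigned. Its maximal proper subsets in $F$ are pairwise disjoint and already assigned, so (L3) supplies a value for $D$. Repeating this completes the profile. Now apply Lemma 1. ∎

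For fixed $F$ these conditions take polynomial time to check, and $\Omega$ is finite when $O$ is. This proves Theorem A(1).

### Totally balanced families

For overlapping coalitions we use power profiles together with finitely many higher levels. Each level records which values of the preceding level one agent can produce. The agents are taken in nest-point order, as in algorithms for β-acyclic satisfiability [14].

Let $F$ be totally balanced. Its traces on any subset of $N$ are again totally balanced. We can therefore order the agents $v_1,\dots,v_n$ so that, with $N_j=N\setminus\{v_1,\dots,v_j\}$,
$$\{C\cap N_{j-1}:C\in F,\ v_j\in C\}\text{ is a chain for each }j.\tag{2}$$
Property (2) also holds for $\bar F$, since a member containing $v_j$ is an intersection of members of $F$ containing $v_j$.

For $C,D\in\bar F$ and $j\le n$ define
$${\downarrow_j}C=\{E\in\bar F:E\cap N_j\subseteq C\},\qquad U^0_D=\mathcal P(O),\qquad U^j_D=\mathcal P\Big(\prod_{E\in{\downarrow_{j-1}}D}U_E^{j-1}\Big)\quad(j\ge1).$$
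An *iterated profile* is a tuple $\gamma=(\gamma_D^j)\in\prod_{j,D}U_D^j$. Write $\gamma^j{\restriction}C=(\gamma^j_D)_{D\in{\downarrow_j}C}$. Put $\gamma\equiv_C\delta$ if $\gamma^j{\restriction}C=\delta^j{\restriction}C$ for all $0\le j\le n$. These objects are built from $O$ by finitely many products and powersets, with no auxiliary set of actions.

**Theorem 3.** For totally balanced $F$, an $F$-structure is representable if and only if there is a nonempty set $\Omega$ of iterated profiles such that:

- **(R1)** $\equiv_\emptyset$ is universal on $\Omega$, and each $\gamma_N^0$ is a singleton $\{o(\gamma)\}$;
- **(R2)** $\mathcal N_C=\{\gamma_C^0:\gamma\in\Omega\}$ for $C\in F$;
- **(R3)** $\gamma_C^0=\{o(\delta):\delta\in\Omega,\ \delta\equiv_C\gamma\}$ for $C\in F$ and $\gamma\in\Omega$;
- **(R4)** $\Omega$ glues.

*Proof.* Sufficiency is Lemma 1. For necessity, take a representing game form and define
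$$\gamma^0_D(\sigma)=f_D(\sigma),\qquad \gamma_D^j(\sigma)=\{\gamma^{j-1}(\sigma[v_j:=\alpha]){\restriction}D:\alpha\in A_{v_j}\}.$$
By induction on $j$, both $\gamma_D^j(\sigma)$ and $\gamma^j(\sigma){\restriction}D$ depend only on the actions of $D\cap N_j$.

Let $\Omega$ consist of all $\gamma(\sigma)$. Conditions (R1) and (R2) follow at once. For (R3), $\tau|_C=\sigma|_C$ implies $\gamma(\tau)\equiv_C\gamma(\sigma)$. The latter in turn implies $f(\tau)\in f_C(\tau)=f_C(\sigma)$.

For (R4), suppose $\gamma(\sigma_i)\equiv_{C_i\cap C_h}\gamma(\sigma_h)$ for all $i,h$. By downward induction on $j$ we find $\sigma$ with
$$\gamma^l(\sigma){\restriction}C_i=\gamma^l(\sigma_i){\restriction}C_i\quad\text{for all }i\text{ and all }l\ge j.\tag{3}$$
Level $n$ is constant, so any $\sigma$ works for $j=n$. Suppose (3) holds for some $j\ge1$, and put $v=v_j$. Changing the action of $v$ does not disturb (3).

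If some $C_i$ contains $v$, use (2) to choose such a coalition $C_h$ with $C_h\cap N_{j-1}$ largest. We have
$$\gamma^{j-1}(\sigma_h){\restriction}C_h\in\gamma^j_{C_h}(\sigma_h)=\gamma^j_{C_h}(\sigma).$$
So we may change the action of $v$ in $\sigma$ to obtain $\gamma^{j-1}(\sigma){\restriction}C_h=\gamma^{j-1}(\sigma_h){\restriction}C_h$. Whenever $v\in C_i$, we have ${\downarrow_{j-1}}C_i={\downarrow_{j-1}}(C_i\cap C_h)$. Therefore
$$\gamma^{j-1}(\sigma){\restriction}C_i=\gamma^{j-1}(\sigma_h){\restriction}C_i=\gamma^{j-1}(\sigma_i){\restriction}C_i.$$

Whenever $v\notin C_i$, we have $\gamma^j_{C_i}(\rho)=\{\gamma^{j-1}(\rho){\restriction}C_i\}$ for every $\rho$. The equality at level $j-1$ then already follows from (3). This completes the induction, and the case $j=0$ is (R4). ∎

For finite $O$ there are finitely many iterated profiles, and they can be listed. Hence $\mathrm{Rep}_F$ is decidable and equals $\mathrm{FRep}_F$.

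**Multivalued forms.** These reduce to ordinary ones by adding an agent $e$ who proposes an outcome. The proposal is accepted if it lies in $f(\sigma)$, and is otherwise replaced by a fixed member of $f(\sigma)$. Conversely, forgetting $e$ gives a multivalued form. The family $F\cup\{N\cup\{e\}\}$ is laminar, or totally balanced, whenever $F$ is. So both theorems apply, and $\mathrm{MRep}_F$ is decidable for totally balanced $F$.

## 4. One overlap gives NP-hardness

**Proposition 4.** If $F$ is not laminar, then $\mathrm{Rep}_F$ is NP-hard.

*Proof.* Choose $C,D\in F$ and agents $a\in C\setminus D$, $b\in C\cap D$, $c\in D\setminus C$.

Given a CNF formula, let $W\neq\emptyset$ be its set of variables and $K$ its set of clauses. Let $E$ be the set of pairs $(\ell,\ell')$ of literals with $\ell'\ne\neg\ell$. On the disjoint union $O=W\cup K\cup E\cup\{*\}$ define
$$R_\ell=\{\text{clauses containing }\ell\}\cup\{(\ell,\ell')\in E\},\qquad S_\ell=\{\text{the variable of }\ell\}\cup\{(\ell',\ell)\in E\}.$$
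Then $R_\ell\cap S_{\ell'}=\emptyset$ exactly when $\ell'=\neg\ell$. Put $X^*=O\setminus K$ and $Y^*=O\setminus W$. Let $\mathcal Z$ consist of all $R_\ell$ and $S_\ell$. For $B\in F$ define $\mathcal N_B$ as follows.

| $B\cap\{a,b,c\}$ | $\mathcal N_B$ |
|---|---|
| omits $b$ | $\{O\}$ |
| $\{b\}$ | $\{O\}\cup\mathcal Z$ |
| $\{a,b\}$ | $\{X^*\}\cup\mathcal Z$ |
| $\{b,c\}$ | $\{Y^*\}\cup\mathcal Z$ |
| $\{a,b,c\}$ | all singletons |

Call a pair $(\mathcal X,\mathcal Y)$ of nonempty families a *block* if they have the same union and each member of $\mathcal X$ meets each member of $\mathcal Y$. By Theorem 2 for two agents, every block on $O$ consists of the row sets and column sets of a finite matrix.

Suppose the formula has a satisfying assignment. Take the blocks $(\{Z\},\{Z\})$ for $Z\in\mathcal Z$, together with the block
$$\big(\{X^*\}\cup\{R_\ell:\ell\text{ true}\},\ \{Y^*\}\cup\{S_\ell:\ell\text{ true}\}\big),$$
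whose union is $O$. By repeating rows and columns, realize each block $\beta$ by a matrix $g_\beta$ on a common index set $\mathbb Z_q^2$. Let $a$ choose $x\in\mathbb Z_q$, let $c$ choose $y\in\mathbb Z_q$, and let $b$ choose $\beta$ and $s,t\in\mathbb Z_q$. All other agents have one action. The outcome $g_\beta(x+s,y+t)$ gives exactly the powers in the table.

Conversely, suppose $\mathcal N$ is represented, and choose $\sigma$ with $f_C(\sigma)=X^*$. As $\tau$ ranges over profiles agreeing with $\sigma$ on $C\cap D$, the sets $f_C(\tau)$ and $f_D(\tau)$ form a block $(\mathcal X,\mathcal Y)$. Since $*\in X^*$, we must have $Y^*\in\mathcal Y$. The union of the block is therefore $O$.

Each variable thus has a literal $\ell$ with $S_\ell\in\mathcal Y$; choose one and make it true. Each clause lies in some $R_\ell\in\mathcal X$. Then $S_{\neg\ell}\notin\mathcal Y$, so $\ell$ is true. The formula is satisfied. ∎

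This completes Theorem A(2).

## 5. One cycle gives undecidability

As in undecidability proofs for three-dimensional modal logic, an extra coordinate will copy the rows and columns of a tiling. Here the encoding must also work along longer cycles and in the presence of arbitrary further agents.

Fix a cycle $a_1,\dots,a_m$, $C_1,\dots,C_m$ in $F$ of minimum length.

**Lemma 5.** Each agent belongs to none of the $C_i$, to exactly one, to exactly two consecutive ones, or to all.

*Proof.* Otherwise some agent $v$, necessarily different from every $a_k$, belongs to $C_i$ and $C_j$ but to none of $C_{i+1},\dots,C_{j-1}$, where $i+2\le j\le i+m-2$. Then $v,a_{i+1},\dots,a_j$ and $C_i,\dots,C_j$ form a shorter cycle. ∎

Thus $C_i=K\cup B_i\cup B_{i+1}\cup Q_i$. Here $K$ consists of the agents in all the cycle's coalitions, $B_i\ni a_i$ of those in exactly $C_{i-1}$ and $C_i$, and $Q_i$ of those only in $C_i$. All these parts are disjoint.

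*Proof of Theorem A(3).* Let $(T,H,V)$ be a domino system. Consider tuples $r=(r_1,\dots,r_m)$ with
$$r_1=t\in T,\qquad r_2=(c,d),\qquad r_m=(c',d'),\qquad r_k\in\{\mathrm{yes},\mathrm{no}\}\ \ (3\le k<m),$$
where $c,c'\in\{0,1,*\}$ and $d,d'\in T$. Call $r$ *linked* if $r_k=\mathrm{yes}$ for all $3\le k<m$. Let $O_T$ consist of the tuples that are not linked or that satisfy
$$\begin{aligned}c'=0&\Rightarrow t=d,&\quad c'=1&\Rightarrow(d,t)\in H,\\ c=0&\Rightarrow t=d',&\quad c=1&\Rightarrow(d',t)\in V.\end{aligned}\tag{4}$$

Call an $F$-structure on $O_T$ *admissible* if:

- **(T1)** the $i$th coordinate is constant on each member of $\mathcal N_{C_i}$;
- **(T2)** each member of $\mathcal N_{C_1}$ contains a linked tuple with $c=c'=0$;
- **(T3)** each member of $\mathcal N_{C_{m-1}}$ contains a tuple with $c'=1$, and each member of $\mathcal N_{C_3}$ contains a tuple with $c=1$.

The finitely many admissible structures can be computed from the domino system.

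*Claim 1. If the system tiles a torus, some admissible structure lies in $\mathrm{FRep}_F$.*

Let $\theta$ tile $\mathbb Z_q^2$, where we may assume $q\ge2$. Agent $a_1$ chooses $x\in\mathbb Z_q$, agent $a_2$ chooses $y\in\mathbb Z_q$, and each $a_k$ with $k\ge3$ chooses $z_k=(i_k,j_k)\in\mathbb Z_q^2$. All other agents have one action. Let $\varepsilon$ fix $0$ and $1$ and send the other residues to $*$. Define the outcome by
$$r_1=\theta(x,y),\qquad r_2=(\varepsilon(y-j_3),\theta(i_3,y)),\qquad r_m=(\varepsilon(x-i_m),\theta(x,j_m)),$$
and, for $3\le k<m$, by $r_k=\mathrm{yes}$ exactly when $z_k=z_{k+1}$.

A linked outcome has $z_3=z_m$, so it satisfies (4). Condition (T1) holds because $r_i$ depends only on the actions of $a_i$ and $a_{i+1}$. For (T2), take every $z_k=(x,y)$. For (T3), note that $a_1\notin C_{m-1}$ can play $i_m+1$, and $a_2\notin C_3$ can play $j_3+1$.

*Claim 2. If an admissible structure lies in $\mathrm{MRep}_F$, the system tiles $\mathbb N^2$.*

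Take a representing multivalued form and fix a joint action $\kappa$ of $K$. By (T1), every joint action of $C_i$ determines the $i$th coordinate of the outcome. For joint actions $u$ of $B_i$ and $u'$ of $B_{i+1}$, let $\Lambda_i(u,u')$ be the nonempty set of coordinates determined by extensions of $(\kappa,u,u')$ to $C_i$.

The $Q_i$ are disjoint, so extensions chosen separately for the different $i$ combine into one profile. Hence, for any joint actions $u_i$ of the $B_i$,
$$\Lambda_1(u_1,u_2)\times\dots\times\Lambda_m(u_m,u_1)\subseteq O_T.\tag{5}$$
Choose $\theta(x,y)\in\Lambda_1(x,y)$ for all joint actions $x$ of $B_1$ and $y$ of $B_2$.

Fix $x$. Apply (T2) to a joint action of $C_1$ extending $(\kappa,x)$. We obtain a profile whose restrictions $z_k$ to $B_k$ satisfy $\mathrm{yes}\in\Lambda_k(z_k,z_{k+1})$ for $3\le k<m$, and for which $\Lambda_m(z_m,x)$ contains a pair beginning with $0$. Apply (T3) to the $C_{m-1}$-part of this profile, which includes $\kappa$ and $z_m$. We obtain $x'$ such that $\Lambda_m(z_m,x')$ contains a pair beginning with $1$.

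For arbitrary $y$, choose $(c,d)\in\Lambda_2(y,z_3)$. Apply (5) and (4) to $(x,y,z_3,\dots,z_m)$ and to $(x',y,z_3,\dots,z_m)$. They give $\theta(x,y)=d$ and $(d,\theta(x',y))\in H$. Thus
$$\forall x\,\exists x'\,\forall y\quad(\theta(x,y),\theta(x',y))\in H.$$

Symmetrically, fix $y$. Condition (T2) and the second half of (T3) give linked $z_3,\dots,z_m$ and $y'$ such that $\Lambda_2(y,z_3)$ contains a pair beginning with $0$ and $\Lambda_2(y',z_3)$ contains one beginning with $1$. For arbitrary $x$, choosing $(c',d')\in\Lambda_m(z_m,x)$ gives $\theta(x,y)=d'$ and $(d',\theta(x,y'))\in V$. Thus
$$\forall y\,\exists y'\,\forall x\quad(\theta(x,y),\theta(x,y'))\in V.$$
Iterating produces sequences $(x_i)$ and $(y_j)$ for which $\theta(x_i,y_j)$ tiles $\mathbb N^2$. This proves Claim 2.

Now suppose a decidable set lay between $\mathrm{FRep}_F$ and $\mathrm{MRep}_F$. Testing whether it contains an admissible structure would contradict domino inseparability.

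Finally, $\mathrm{FRep}_F$ is recursively enumerable. Membership in $\mathrm{Rep}_F$ is the satisfiability of a first-order sentence with one sort per agent and one predicate per outcome, so $\mathrm{Rep}_F$ has recursively enumerable complement. If the two sets were equal, they would be decidable. ∎

It follows that no computable function bounds the number of actions needed to represent members of $\mathrm{FRep}_F$.

**Corollary 6.** Let $n\ge3$, and take any of the four independent frame classes $\mathtt I,\mathtt{SI},\mathtt{ID},\mathtt{SID}$ of [6]. It is undecidable whether a finite actual neighborhood frame is induced by a frame of that class. This remains true if finite action sets are required.

*Proof.* Let $F$ contain all coalitions; the three pairs from any three agents form a cycle. Let $\mathrm{Fr}(\mathcal N)$ be the neighborhood frame with state set $O$ and neighborhoods $\mathcal N$ at every state.

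If $\mathcal N\in\mathrm{FRep}_F$, then $\mathrm{Fr}(\mathcal N)$ is induced by a finite $\mathtt{SID}$-frame. Conversely, at a state of an independent frame with nonempty neighborhoods, the available profiles are the product of the sets of individually available actions. So if an independent frame induces $\mathrm{Fr}(\mathcal N)$, then $\mathcal N\in\mathrm{MRep}_F$. Apply Theorem A(3). ∎

Any fixed sentence of higher-order logic is decidable on finite frames. Hence no finite list of conditions quantifying over states, powers, power profiles, sets of profiles, or objects of higher finite type over the states can characterize these classes. In this sense question (i), and question (ii) under independence, have negative answers.

## 6. A complete calculus for SFCL

Formulas are built from countably many variables using Boolean connectives and operators $[C](\varphi;\Psi)$, where $\Psi$ is a finite set of formulas. A model has a set $S$ of states, a valuation, and for each $s\in S$ a game form $G_s$ with outcomes in $S$. The formula $[C](\varphi;\Psi)$ holds at $s$ if some $X\in P_C(G_s)$ satisfies $\varphi$ everywhere and each $\psi\in\Psi$ somewhere.

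Write $[C]\varphi$ for $[C](\varphi;\emptyset)$ and $\Box\varphi$ for $[\emptyset]\varphi$. The axioms are the tautologies and the following schemes, adapted from instantial neighborhood logic [2] and coalition logic [15].

- **A1.** $[C](\varphi;\Psi\cup\Psi')\to[C](\varphi;\Psi)$
- **A2.** $[C](\varphi;\Psi)\to[C](\varphi;\Psi\cup\{\chi\})\vee[C](\varphi\wedge\neg\chi;\Psi)$
- **A3.** $\Box(\varphi\to\varphi')\to([C](\varphi;\Psi)\to[C](\varphi';\Psi))$
- **A4.** $\Box(\varphi\wedge\psi\to\psi')\to([C](\varphi;\Psi\cup\{\psi\})\to[C](\varphi;\Psi\cup\{\psi'\}))$
- **A5.** $[C]\top\wedge\neg[C]\bot\wedge\neg[C](\varphi;\{\bot\})$
- **A6.** $[C]\varphi\wedge[D]\psi\to[C\cup D](\varphi\wedge\psi)$, for disjoint $C,D$
- **A7.** $\neg\Box\neg\varphi\to[N]\varphi$

For distinct variables $p=(p_a)_{a\in C}$, put $p_C=\bigwedge_{a\in C}p_a$ and
$$\nu_C(p;\varphi,\Psi)=\bigwedge_{a\in C}\big([a]p_a\wedge\neg[a](\top;\{p_a,\neg p_a\})\big)\ \wedge\ \Box(p_C\to\varphi)\ \wedge\bigwedge_{\psi\in\Psi}\neg[C](p_C\wedge\neg\psi).$$
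Informally, $p_a$ names $a$'s part of a joint action witnessing $[C](\varphi;\Psi)$. The rules are modus ponens, necessitation for $\Box$, and:

> **Name.** From $\nu_C(p;\varphi,\Psi)\to\theta$ infer $[C](\varphi;\Psi)\to\theta$, provided no $p_a$ occurs in $\varphi$, $\Psi$ or $\theta$.

This rule, and the stepwise construction below, are inspired by Venema's method of rectangular density [17].

### Soundness

The axioms and the first two rules are immediate from the semantics. For Name, suppose $[C](\varphi;\Psi)\wedge\neg\theta$ holds at $s$, witnessed by a joint action $\alpha$ of $C$.

For each profile $\sigma$ of $G_s$, add a new state $\hat\sigma$ with the same valuation and game form as the outcome of $\sigma$. Add a copy $s'$ of $s$ at which $\sigma$ leads to $\hat\sigma$. By induction on formulas, every copy satisfies the same formulas as its original.

Now make $p_a$ true exactly at those $\hat\sigma$ with $\sigma_a=\alpha_a$. This does not affect $\varphi$, $\Psi$ or $\theta$. At $s'$, the only joint action of $C$ forcing $p_C$ is $\alpha$, and $\nu_C(p;\varphi,\Psi)\wedge\neg\theta$ holds. So the premise of the rule is not valid.

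### Completeness

Call a maximal consistent set $\Gamma$ *witnessed* if, whenever it contains $[C](\varphi;\Psi)$, it contains $\nu_C(p;\varphi,\Psi)$ for some $p$. Every consistent formula belongs to such a set. Indeed, each stage of the Lindenbaum construction is finite. If its conjunction $\delta$ includes $[C](\varphi;\Psi)$, then Name with $\theta=\neg\delta$ shows that adding $\nu_C(p;\varphi,\Psi)$ with fresh $p$ preserves consistency.

Let $\Sigma$ be the set of subformulas of a given consistent formula. A *type* is a consistent conjunction containing each member of $\Sigma$ or its negation. Let $S$ be the finite set of types. Distinct types are provably incompatible, and $\vdash\bigvee S$.

Fix a witnessed $\Gamma$ and define
$$\mathcal N_C=\{X\subseteq S:[C](\textstyle\bigvee X;X)\in\Gamma\}.$$
By A5, its members are nonempty. We use A3 and necessitation freely to weaken the first argument of a modality.

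**(a)** *If $[C](\varphi;\Psi)\in\Gamma$, then $[C](\varphi\wedge\bigvee X;\Psi\cup X)\in\Gamma$ for some $X\in\mathcal N_C$.*

Apply A2 successively to all types, each time selecting a disjunct in $\Gamma$. Let $X$ collect the types for which the first disjunct was selected. Then use $\vdash\bigvee S$, A3 and A1.

**(b)** *Let $\{\varphi\}\cup\Psi\subseteq\Sigma$. Then $[C](\varphi;\Psi)\in\Gamma$ if and only if, for some $X\in\mathcal N_C$, all types in $X$ contain $\varphi$ and each $\psi\in\Psi$ is contained in some type in $X$.*

The reverse direction follows from A4, A1 and A3. For the forward direction, take $X$ from (a). A type in $X$ containing $\neg\varphi$, or a $\psi\in\Psi$ contained in no type of $X$, would be inconsistent with $\varphi\wedge\bigvee X$. By A4 and A1 this would contradict A5.

**Lemma 7.** Some game form $G$ with outcomes in $S$ has $P_C(G)=\mathcal N_C$ for all $C\subseteq N$.

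*Proof.* Call $\chi$ *$a$-settled* if, whenever $[a]\varphi\in\Gamma$, one of $[a](\varphi\wedge\chi)$ and $[a](\varphi\wedge\neg\chi)$ is in $\Gamma$. Applying this definition twice shows that $a$-settled formulas are closed under conjunction. Two applications of A2 show that $\chi$ is $a$-settled if $\neg[a](\top;\{\chi,\neg\chi\})\in\Gamma$. An *$a$-label* is an $a$-settled $\chi$ with $[a]\chi\in\Gamma$. For example, $\top$ is an $a$-label.

*Refinement.* Suppose $\chi_a$ is an $a$-label for each $a\in C$, and $[C](\bigwedge_a\chi_a\wedge\varphi;\Psi)\in\Gamma$. We claim that each $\chi_a$ can be strengthened to an $a$-label $\chi'_a$ so that $\Gamma$ contains
$$\Box(\textstyle\bigwedge_a\chi_a'\to\varphi)\qquad\text{and}\qquad\neg[C](\bigwedge_a\chi'_a\wedge\neg\psi)\quad(\psi\in\Psi).$$

Take witness variables $p_a$ for the assumed formula, and put $\chi'_a=\chi_a\wedge p_a$. The displayed formulas follow from $\nu_C$, and $\chi'_a$ is $a$-settled. Since $[a]p_a\in\Gamma$ and $\chi_a$ is $a$-settled, $\Gamma$ contains $[a]\chi'_a$ or $[a](p_a\wedge\neg\chi_a)$. In the latter case A6 gives $[C](p_C\wedge\neg\chi_a)\in\Gamma$. Together with $\Box(p_C\to\chi_a)\in\Gamma$, this yields $[C]\bot\in\Gamma$, contrary to A5. The claim follows.

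*Construction.* At each stage every agent $a$ has finitely many actions, each carrying an $a$-label. Initially there is one action, labelled $\top$. Later stages add actions and strengthen labels.

For a joint action $\sigma$ of $C$, let $\chi_\sigma$ be the conjunction of its current labels. By A5 and A6, $[C]\chi_\sigma\in\Gamma$. Say that:

- $\sigma$ *has range $X$* if $\Gamma$ contains $\Box(\chi_\sigma\to\bigvee X)$ and $\neg[C](\chi_\sigma\wedge\neg t)$ for every $t\in X$;
- a full profile $\tau$ *has value $t\in S$* if $\Box(\chi_\tau\to t)\in\Gamma$.

Both properties persist when labels are strengthened. Since $[N]\chi_\tau\in\Gamma$ and $[N]\bot\notin\Gamma$, a profile has at most one value. For the same reason, that value lies in $X$ if some restriction of the profile has range $X$.

Each of the following tasks can be performed at any stage.

1. *Give an existing joint action $\sigma$ of $C$ a range in $\mathcal N_C$.* Apply (a) to $[C]\chi_\sigma$, and refine.
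2. *Given $X\in\mathcal N_C$, produce a joint action of $C$ with range $X$.* Give each member of $C$ a new action labelled $\top$, and refine using $[C](\bigvee X;X)$.
3. *Given $\sigma$ with range $X$ and $t\in X$, produce a full extension of $\sigma$ with value $t$.* Since $\Gamma$ contains $[C]\chi_\sigma$ and $\neg[C](\chi_\sigma\wedge\neg t)$, A3 gives $\neg\Box\neg(\chi_\sigma\wedge t)\in\Gamma$. By A7, $[N](\chi_\sigma\wedge t)\in\Gamma$. Extend $\sigma$ by new actions labelled $\top$, and refine for the coalition $N$.

Perform these tasks in countably many stages, so that every task that arises is eventually performed. Take the unions of the action sets. Tasks 1 and 3 for $C=N$ give each full profile $\tau$ a value $f(\tau)$. A joint action with range $X$ has only outcomes in $X$, and by task 3 it has all of them. Tasks 1 and 2 therefore give $P_C(G)=\mathcal N_C$. ∎

For each type $s\in S$, choose a witnessed $\Gamma_s$ containing $s$, and let $G_s$ be the game form from Lemma 7. Make a variable true at the types containing it. By (b) and induction, a member of $\Sigma$ is true at $s$ exactly when $s$ contains it. Some type contains the given consistent formula, so that formula is satisfiable. This proves completeness.

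### The rule cannot be replaced by axioms

Let $\mathcal N$ be an $F$-structure on $O=\{1,\dots,k\}$. Take variables $q_1,\dots,q_{k-1}$, put $q_k=\top$, and let $\pi_u=q_u\wedge\bigwedge_{v<u}\neg q_v$. For each $C\in F$ and $X\subseteq O$, take the formula
$$[C]\Big(\bigvee_{u\in X}\pi_u;\ \{\pi_u:u\in X\}\Big)$$
if $X\in\mathcal N_C$, and its negation otherwise. Let $\xi_{\mathcal N}$ be the conjunction of these formulas. It holds in $\mathrm{Fr}(\mathcal N)$ when each $\pi_u$ is true exactly at $u$. Conversely, if it holds at a state $s$ of a game model, composing $G_s$ with the partition given by the $\pi_u$ represents $\mathcal N$. Hence
$$\xi_{\mathcal N}\text{ is satisfiable}\iff\mathcal N\in\mathrm{Rep}_F,\qquad \xi_{\mathcal N}\text{ has a finite model}\iff\mathcal N\in\mathrm{FRep}_F,\tag{6}$$
where a finite model has finitely many states and actions.

Let $n\ge3$ and let $F$ contain all coalitions. By (6), $\mathrm{Fr}(\mathcal N)$ validates all SFCL validities exactly when $\mathcal N\in\mathrm{Rep}_F$.

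Modus ponens, necessitation, substitution and monotonicity preserve validity on $\mathrm{Fr}(\mathcal N)$. Validity of a scheme on a finite frame is decidable, even with metavariables for finite sets of formulas, since only the extensions of the substituted formulas matter. An axiomatization by finitely many such schemes and these rules would therefore decide $\mathrm{Rep}_F$, contrary to Theorem A(3). This completes Theorem B. ∎

## 7. Proof of Theorem C

If $F$ is not totally balanced, Theorem A(3) and (6) refute statements 2 and 3.

Suppose $F$ is totally balanced. Take a model of a formula of the fragment, with subformula set $\Sigma$. Identify states that agree on $\Sigma$. Give each class the valuation and game form of a representative, composing its outcome map with the quotient map. Induction shows that truth of members of $\Sigma$ is preserved. So $2^{|\Sigma|}$ states suffice.

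Truth depends only on the valuation and the $F$-structure at each state. By Theorem 3, we can list the representable structures on these states and realize each with finitely many actions. This proves statements 2 and 3.

For statement 4, recall that an atemporal STIT model has a nonempty set $W$, a valuation, and equivalence relations $R_a$ such that any choice of one class per agent has nonempty intersection. Its modalities $\Box_C$ and $\Diamond_C$ use $R_C=\bigcap_{a\in C}R_a$, with $R_\emptyset$ universal.

A labelling $W\to O$ gives a multivalued game form whose actions are the $R_a$-classes and whose $C$-powers are the images of the $R_C$-classes. Every multivalued form arises in this way, using $W=\{(\sigma,u):u\in f(\sigma)\}$.

In $\xi_{\mathcal N}$, replace each $[C](\varphi;\Psi)$ by $\Diamond_\emptyset(\Box_C\varphi\wedge\bigwedge_{\psi\in\Psi}\Diamond_C\psi)$. The result is satisfiable exactly when $\mathcal N\in\mathrm{MRep}_F$. This gives undecidability when $F$ has a cycle.

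Conversely, by the same correspondence and induction on subformulas, a STIT formula $\varphi$ is satisfiable exactly when some $\mathcal N\in\mathrm{MRep}_F$ has these properties:

- its outcome set $O$ consists of truth assignments to the subformulas of $\varphi$ that respect the Boolean connectives;
- $\mathcal N_\emptyset=\{O\}$, and some member of $O$ makes $\varphi$ true;
- whenever $t\in X\in\mathcal N_C$, a subformula $\Box_C\psi$ is true under $t$ exactly when $\psi$ is true under all members of $X$.

There are finitely many candidates, and $\mathrm{MRep}_F$ is decidable for totally balanced $F$. ∎

## 8. The classes without independence

Here $F$ contains all coalitions, and full profiles may have empty outcome sets, in which case they are unavailable. A joint action is available if it extends to an available profile, and only available joint actions contribute powers.

Use power profiles and $\equiv_C$ as in Theorem 2, without requiring $\gamma_N$ to be a singleton. A *coherent cover* is a set $\Omega$ of power profiles such that, for all $C$ and $\gamma\in\Omega$,
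$$\mathcal N_C=\{\delta_C:\delta\in\Omega\},\qquad\gamma_C=\bigcup\{\delta_N:\delta\in\Omega,\ \delta\equiv_C\gamma\}.$$
By [6, Corollary 1], a neighborhood frame is representable without independence exactly when, at each state, all powers are nonempty, $\emptyset$ has at most one power, and a coherent cover exists. Seriality and determinism can be read off the powers. The construction there may use infinitely many actions.

**Proposition 8.** In each of the classes $\epsilon,\mathtt S,\mathtt D,\mathtt{SD}$ of [6], every representable neighborhood frame with finitely many states is representable with finitely many actions.

*Proof.* At a state with empty cover, make every profile unavailable. At a state with nonempty cover $\Omega$, use the finite action sets and sums of Lemma 1. Declare $\sigma$ available if $\sigma_C^+\equiv_C\sigma_N^+$ for every $C$, and give it the outcome set $(\sigma_N^+)_N$.

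Every $\gamma\in\Omega$ is $\sigma_N^+$ for an available $\sigma$: make all sums for nonempty coalitions equal to $\gamma$.

Now let $\sigma$ be available, with $\sigma_N^+=\gamma$. An available $\tau$ agreeing with $\sigma$ on $C$ has $\tau_N^+\equiv_C\tau_C^+=\sigma_C^+\equiv_C\gamma$. Conversely, given $\delta\equiv_C\gamma$, change the actions outside $C$ so that $\tau_E^+=\delta$ for all $E\not\subseteq C$. Then $\tau$ is available and $\tau_N^+=\delta$. By coherence, $\sigma|_C$ has outcome set $\gamma_C$. So the powers are exactly those prescribed. ∎

For question (iii), we read "in terms of powers alone" as first-order definability using outcomes, powers, membership, and predicates for the $\mathcal N_C$. The two-agent conditions of [5] are of this kind.

**Proposition 9.** For $n\ge3$, the existence of a coherent cover is not first-order definable in this sense, even on finite structures.

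*Proof.* Take a disjoint union of even cycles, with edges alternately red and blue and two distinct marked vertices $p,q$. Let $O$ consist of a point $*$ and disjoint two-element sets $Z_v$, one for each vertex. Put $J_u=\{u,*\}$ for $u\ne*$, $P=O\setminus Z_q$, and $Q=O\setminus Z_p$. Identify an edge $vw$ with $Z_v\cup Z_w$. Fix three agents $a,b,c$ and define:

| $B\cap\{a,b,c\}$ | $\mathcal N_B$ |
|---|---|
| omits $a$ | $\{O\}$ |
| $\{a\}$ | $\{P,Q\}$ |
| $\{a,b\}$ | all $J_u$ and all red edges |
| $\{a,c\}$ | all $J_u$ and all blue edges |
| $\{a,b,c\}$ | all $J_u$ and all $Z_v$ |

Suppose $p$ and $q$ lie on different cycles. List profiles by their values in the last four rows. Take $(X,J_u,J_u,J_u)$ for $X\in\{P,Q\}$ and $u\in X\setminus\{*\}$. For each vertex $v$, also take
$$(X_v,\ \text{red edge at }v,\ \text{blue edge at }v,\ Z_v),$$
where $X_v=Q$ on the cycle of $q$ and $X_v=P$ elsewhere. These profiles form a coherent cover: each edge is supported by its two endpoints, and $P$, $Q$ and $O$ are supported by the sets $J_u$.

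Suppose instead that $p$ and $q$ lie on one cycle and a coherent cover exists. It contains a profile with $\gamma_N=Z_p$, and hence $\gamma_{\{a\}}=P$. If a profile in the cover has $\gamma_N=Z_v$, then $\gamma_{\{a,b\}}$ is the red edge $vw$ at $v$. Coherence gives a profile with grand component $Z_w$ and the same $\{a\}$-component. The same holds for blue edges. Walking from $p$ to $q$ gives $Z_q\subseteq P$, a contradiction.

The structure is first-order interpretable in the marked graph. By Hanf locality [13, Ch. 4], no first-order sentence distinguishes one sufficiently long cycle with $p,q$ far apart from two cycles of half the length, each carrying one mark. ∎

The exact complexity in case 2 of Theorem A remains open.
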